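\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SRG}{\operatorname{SRG}}
\title[Strongly regular graphs on the Krein bound]{Nonexistence of Strongly
Regular Graphs on the Krein Bound: A Congruence from Cubic Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E30; Secondary 05C50, 05B30, 11H55, 11L05}
\keywords{strongly regular graph, Smith graph, Krein condition, spherical
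design, even lattice, Gauss sum, antipodal tight graph}

\begin{document}
\begin{abstract}
We prove a necessary condition of Bruck--Ryser type for Smith graphs, the
strongly regular graphs that attain the Krein bound. It excludes
$(392,115,18,40)$, the smallest undecided Smith parameter set, as well as
$(1080,364,88,140)$ and infinite families containing each of them. Only two
Smith parameter sets with at most $1300$ vertices are left undecided.
It also follows that antipodal tight graphs $\mathrm{AT4}(p,p+2,t)$ fail to
exist for infinitely many $p$, whatever the covering index $t$.
The differences of the vertices in the Euclidean representation generate an
even lattice. Its Gauss sum reduces to a single coset of the discriminant
group, and the vanishing cubic moment controls the norms on that coset.
Milgram's formula then gives a congruence modulo~$4$. The argument applies
to spherical $3$-designs with any number of distances and uses no computer
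calculation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Gamma$ be a primitive strongly regular graph with parameters
$(v,k,\lambda,\mu)$ and integral eigenvalues $k>r>s$, and let $g$ be the
multiplicity of $s$. One of the two Krein conditions is
\begin{equation}\label{eq:krein}
(s+1)(k+s+2rs)\le(k+s)(r+1)^2;
\end{equation}
the other is the same inequality for the complement. We call $\Gamma$ a
\emph{Smith graph} if equality holds in~\eqref{eq:krein}
\cite{Smith1975,CGS1978}. Examples are the Higman--Sims graph, the McLaughlin
graph, and the collinearity graphs of generalized quadrangles of order
$(q,q^2)$. The feasible parameters form a two-parameter family. It runs from
the triangle-free Krein graphs at one end to the graphs of tight spherical
$4$-designs at the other. Which of them occur has been open since the work of
Cameron, Goethals, and Seidel \cite{CGS1978}; see
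\cite{BVM2022,BrouwerTables}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Smith graph. Write $(r-s)g/v=c/m$ in lowest terms.
Then $d=(r-s)/m$ is an integer. Suppose that $d$ has no prime factor
congruent to $3$ modulo~$4$.
\begin{enumerate}
\item[(i)] Let $mc$ be odd and $8\nmid d$. If $g$ is even, then
$m\equiv1\pmod4$. If $g$ is odd, then $c\equiv1\pmod4$.
\item[(ii)] Let $mc$ be even and $4\nmid d$. If $c$ is even, then
$g\equiv m-1\pmod4$. If $m$ is even, then $g\equiv c\pmod4$.
\end{enumerate}
\end{theorem}

For example, an $\SRG(392,115,18,40)$ would be a Smith graph with spectrum
\[
115^{(1)},\qquad 3^{(345)},\qquad(-25)^{(46)}.
\]
Here $c/m=23/7$ and $d=4$. Since $g=46$ is even and $m=7$, there is no such
graph. This example belongs to the first of the following two infinite
families. Let $\mathcal P$ be the set of positive integers all of whose prime
factors are $1$ modulo~$4$; it contains~$1$.

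\begin{corollary}\label{cor:families}
There is no strongly regular graph with parameters
\begin{equation}\label{eq:family-one}
\Bigl(\tfrac12(r+1)^2(r+4)^2,\ (r+2)(r^2+4r+2),\ r(r+3),\ 2(r+1)(r+2)\Bigr)
\end{equation}
if $r+1\in2\mathcal P\cup4\mathcal P$. There is none with parameters
\begin{equation}\label{eq:family-two}
\Bigl(\tfrac{27}2r^2(r+1),\ \tfrac12r(3r+1)(3r+2),\
\tfrac12r^2(3r-1),\ \tfrac12r(r+1)(3r+2)\Bigr)
\end{equation}
if $r\in4\mathcal P$ and $r+1\in\mathcal P$, and in particular if $r=4u^2$
with $u\in\mathcal P$.
\end{corollary}

For $r\ge2$ both families pass the integrality conditions, the Krein
conditions, and the absolute bound. At $r=2$ both give the existing
$\SRG(162,56,10,24)$. The first excluded member of~\eqref{eq:family-two} is
$(1080,364,88,140)$. Proposition~\ref{prop:classes} gives the two-parameter
statement behind the corollary.

\begin{corollary}\label{cor:small}
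A Smith graph with at most $1300$ vertices has the parameters of one of the
eight known examples in Table~\ref{tab:small}, or has parameters
$(640,243,66,108)$ or $(800,204,28,60)$.
\end{corollary}

\subsection*{The mathematical mechanism}
Equality in~\eqref{eq:krein} says that the vertices, projected to the
$s$-eigenspace, form a spherical $3$-design. After scaling, their differences
generate an even lattice $\Lambda$ of rank~$g$. A dual vector has the same
inner product modulo $\Z$ with every vertex. We call this residue its
\emph{level}. The argument proceeds as follows:
\[
\begin{gathered}
\text{Smith graph}\ \Longrightarrow\
\text{even lattice with a marked dual class}\\
\Longrightarrow\ \text{Gauss sum determined by level $0$ or level $\tfrac12$}\\
\Longrightarrow\ \text{norms on that level restricted by the cubic moment}\\
\Longrightarrow\ \text{congruence modulo }4.
\end{gathered}
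\]
The cubic moment is used twice. It removes the factor $m$ from the
denominators of the norms, so that only $d$ matters rather than $r-s$.
On level $\frac12$ it also sharpens a congruence modulo $8$ to one
modulo~$16$. The exclusion of $(392,115,18,40)$, where $r-s=28$, needs both
improvements. The lattice is never classified, so its rank is unrestricted.

\subsection*{Prior results and scope}
Several small Smith parameter sets were excluded by local combinatorial
arguments. Makhnev \cite{Makhnev2002} treated $(486,165,36,66)$ and
$(1127,486,165,243)$, and Gavrilyuk and Makhnev \cite{GM2005} treated the
Krein graph $(324,57,0,12)$. Akiyama \cite{Akiyama2026} recently excluded
$(266,45,0,9)$, the parameter set of the second subconstituent of that Krein
graph, by placing a local lattice inside an even unimodular lattice of
rank~$24$. That work is our starting point. Its root-system analysis is tied
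to rank~$24$, and we keep only the ingredient that is available in every rank,
the relation between signature and discriminant form. Semidefinite methods
have also excluded a number of individual parameter sets \cite{LiaoYu2026}.

The closest methods come from tight spherical designs. Bannai, Munemasa, and
Venkov \cite{BMV2004} and Nebe and Venkov \cite{NV2012} use moment identities
to restrict the norms in a dual lattice, and then apply Milgram's formula.
Xu \cite{Xu2026} extends their results, using the fact that primes congruent
to $1$ modulo $4$ contribute real Gauss sums. Our overall strategy is theirs.
Their results exclude infinitely many Smith graphs, but they depend on a
fourth-moment identity, which a Smith graph has only when it attains the
absolute bound $v=g(g+3)/2$. The contribution here is an obstruction that
needs only the third moment, and so reaches the interior of the Smith family.
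To our knowledge, the cases $r>1$ of Corollary~\ref{cor:families} are new.

We do not obtain a classification of Smith graphs.
Theorem~\ref{thm:main} gives no congruence when $d$ is divisible by $8$ or by
a prime congruent to $3$ modulo~$4$, or when $4\mid d$ and $mc$ is even.
In particular, it does not decide whether some triangle-free Krein graph
beyond the Higman--Sims graph exists.

\section{The difference lattice}\label{sec:lattice}

In this section and the next, $X$ is a spherical $3$-design \cite{DGS1977} of
$v$ vectors in $\R^g$, each of squared norm $\tau>0$. With $n=v\tau/g$, this
means that
\begin{equation}\label{eq:moments}
\begin{gathered}
\sum_{x\in X}\ip{\alpha}{x}=0,\qquad
\sum_{x\in X}\ip{\alpha}{x}\ip{\beta}{x}=n\ip{\alpha}{\beta},\\
\sum_{x\in X}\ip{\alpha}{x}\ip{\beta}{x}\ip{\gamma}{x}=0
\end{gathered}
\end{equation}
for all $\alpha,\beta,\gamma\in\R^g$. We assume that $\tau=c/m$ with coprime
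positive integers $c,m$, and that
\begin{equation}\label{eq:integral}
\ip{x}{y}\in\tau+\Z\quad(x,y\in X),\qquad d:=n/m\in\Z.
\end{equation}
Let $d_0$ be the odd part of~$d$.

Let $\Lambda$ be the group generated by the differences $x-y$ with $x,y\in X$.
By~\eqref{eq:integral}, differences have integral inner products with every
vector of $X$, hence with each other, and
$\norm{x-y}^2=2(\tau-\ip{x}{y})$ is even. The set $X$ spans $\R^g$, and
$vx=\sum_y(x-y)$ lies in $\Lambda$. Thus $\Lambda$ is a positive-definite even
lattice of rank~$g$, and $X$ lies in one coset of $\Lambda$ in~$\Lambda^*$.

Fix $o\in X$. The \emph{level} of $\alpha\in\Lambda^*$ is
\[
\delta(\alpha)=\ip{\alpha}{o}+\Z\in\Q/\Z.
\]
Every $\ip{\alpha}{x}$ with $x\in X$ lies in this residue class. The level is
a homomorphism on $\Lambda^*/\Lambda$, and $\delta(o)=\tau+\Z$ has order~$m$.
We shall sum against the integral weight
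\[
E(x)=\tau-\ip{o}{x}\qquad(x\in X).
\]
The identities~\eqref{eq:moments} give
\begin{equation}\label{eq:weighted}
\begin{gathered}
\sum_xE(x)=v\tau,\qquad
\sum_xE(x)\ip{\alpha}{x}=-n\ip{\alpha}{o},\\
\sum_xE(x)\ip{\alpha}{x}\ip{\beta}{x}=n\tau\ip{\alpha}{\beta}.
\end{gathered}
\end{equation}
The first of these shows that $m\mid v$.

\begin{lemma}[Level zero]\label{lem:zero}
If $\alpha\in\Lambda^*$ has level $0$, then $d\norm{\alpha}^2\in2\Z$.
\end{lemma}
\begin{proof}
The function $F(x)=\ip{\alpha}{x}$ is integral, so $F^2-F$ is even.
Sum it over $X$, first with weight $1$ and then with weight $E$.
Since $n=md$ and $n\tau=cd$, we obtain
\[
md\norm{\alpha}^2\in2\Z,\qquad
cd\norm{\alpha}^2+md\ip{\alpha}{o}\in2\Z.
\]
As $c$ and $m$ are coprime, $d\norm{\alpha}^2$ is an integer.
If $m$ is odd, the first relation shows that it is even.
If $m$ is even, then $c$ is odd and the second relation does so.
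\end{proof}

\begin{lemma}[Level one half]\label{lem:half}
If $m$ is odd and $\alpha\in\Lambda^*$ has level $\frac12$, then
\[
\norm{\alpha}^2\in\frac v{4n}+\frac4d\,\Z.
\]
\end{lemma}
\begin{proof}
Every value of $w(x)=2\ip{\alpha}{x}$ is an odd integer. Consider the integer
\[
N=\sum_x\bigl(w(x)^2-1\bigr)=4n\norm{\alpha}^2-v.
\]
For odd $w$, the product $(w^2-1)(w+1)$ is divisible by~$16$.
Its sum over $X$ equals $N$, because the first and third moments vanish.
Hence $16\mid N$. By~\eqref{eq:weighted},
\[
\sum_xE(x)\bigl(w(x)^2-1\bigr)=\tau N.
\]
The left side is an integer, so $m\mid N$. Therefore $16m\mid N$, and division
by $4n=4md$ gives the claim.
\end{proof}

Only one level will be needed for any given design. Put
\begin{equation}\label{eq:choice}
(t_0,\omega)=
\begin{cases}
(\frac12,\ gmc)&\text{if $mc$ is odd},\\
(0,\ 0)&\text{if $mc$ is even}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:norms}
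Suppose that
\begin{equation}\label{eq:two-adic}
mc\text{ is odd and }8\nmid d,\qquad\text{or}\qquad
mc\text{ is even and }4\nmid d.
\end{equation}
Then every $\alpha\in\Lambda^*$ of level $t_0$ satisfies
$\norm{\alpha}^2\in\omega/4+d_0^{-1}\Z$.
\end{proposition}
\begin{proof}
If $mc$ is even, then $2/d\in d_0^{-1}\Z$ and Lemma~\ref{lem:zero} applies.

Let $mc$ be odd. The denominator of $v/n=(v/m)/d$ divides $d$, and it is odd
because $v/n=gm/c$. Thus $v/n-\omega\in d_0^{-1}\Z$. Moreover
\[
\frac vn-\omega=\frac{gm(1-c^2)}c,
\]
where $c$ is odd and $8\mid1-c^2$. Hence $v/n-\omega\in8d_0^{-1}\Z$.
Since $4/d\in d_0^{-1}\Z$, Lemma~\ref{lem:half} finishes the proof.
\end{proof}

\section{The phase of the Gauss sum is forced}\label{sec:gauss}

Because $\Lambda$ is even, $\exp(\pi i\norm{\alpha}^2)$ is well defined on
$\Lambda^*/\Lambda$. Milgram's formula \cite[Appendix~4]{MH1973} states that,
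for a positive-definite even lattice of rank~$g$,
\begin{equation}\label{eq:milgram}
G:=\sum_{\alpha\in\Lambda^*/\Lambda}\exp(\pi i\norm{\alpha}^2)
=\sqrt{\det\Lambda}\,\exp(\pi ig/4).
\end{equation}
For $t\in\Q/\Z$, let $G_t$ be the part of this sum over the classes of
level~$t$. An empty sum is zero.

\begin{lemma}[Reduction to one level]\label{lem:one-level}
One has $G=SG_{t_0}$, where
\[
S^2=i^\sigma m,\qquad
\sigma=
\begin{cases}
m-1&\text{if $m$ is odd},\\
c&\text{if $m$ is even}.
\end{cases}
\]
\end{lemma}
\begin{proof}
For $j\in\Z$, translation by $jo$ maps the classes of level $t$ bijectively
to those of level $t+j\tau$. Expanding $\norm{\alpha+jo}^2$ gives
\begin{equation}\label{eq:translate}
G_{t+j\tau}=\exp\bigl(\pi i(j^2\tau+2jt)\bigr)G_t.
\end{equation}
For $j=m$ the level is unchanged. Hence $G_t=0$ unless $mc+2mt\in2\Z$.
This condition has exactly $m$ solutions in $\Q/\Z$. By~\eqref{eq:choice}
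they are $t_0+j\tau$ with $0\le j<m$. Summing~\eqref{eq:translate} over them
gives $G=SG_{t_0}$ with
\[
S=\sum_{j=0}^{m-1}\exp\bigl(\pi i(cj^2/m+2jt_0)\bigr).
\]

We use the classical evaluation of quadratic Gauss sums
\cite[Chapter~1]{BEW1998}: if $\gcd(h,M)=1$, then
\[
\Bigl(\sum_{j=0}^{M-1}\exp(2\pi ihj^2/M)\Bigr)^2=
\begin{cases}
i^{M-1}M&\text{if $M$ is odd},\\
2i^hM&\text{if }4\mid M.
\end{cases}
\]
If $m$ is odd, then $h=c/2+mt_0$ is an integer coprime to $m$. Since
$j^2\equiv j\pmod2$, the sum $S$ is the Gauss sum for $(h,m)$.
If $m$ is even, then $t_0=0$ and the summand of $S$ has period $m$.
So $2S$ is the Gauss sum for $(c,2m)$. Both cases give the stated square.
\end{proof}

\begin{theorem}[Determinant congruence]\label{thm:determinant}
Let $X$ satisfy \eqref{eq:moments}, \eqref{eq:integral},
and~\eqref{eq:two-adic}. Write $m\det\Lambda$ as a square times a squarefree
positive integer~$\Delta$. Then $\Delta\mid d_0$ and
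\begin{equation}\label{eq:congruence}
g\equiv\sigma+\omega+\Delta-1\pmod4.
\end{equation}
\end{theorem}
\begin{proof}
Let $K=\Q(\exp(2\pi i/d_0))$. Since $d_0$ is odd, $K$ contains
$\exp(\pi i/d_0)$ and does not contain~$i$. By
Proposition~\ref{prop:norms},
\[
z=\exp(-\pi i\omega/4)\,G_{t_0}\in K.
\]
Squaring~\eqref{eq:milgram} and applying Lemma~\ref{lem:one-level} gives
\begin{equation}\label{eq:z-square}
z^2=i^{\,g-\sigma-\omega}\,\frac{\det\Lambda}m.
\end{equation}
As $i\notin K$, the exponent is even, and $z^2$ is a nonzero rational number.
Thus $\Q(z)$ is a subfield of $K$ of degree at most two. These subfields are
$\Q(\sqrt{i^{D-1}D})$, where $D$ runs over the positive squarefree divisors
of~$d_0$. So $z^2$ is $i^{D-1}D$ times a rational square for one such $D$.
Comparing absolute values in~\eqref{eq:z-square} gives $D=\Delta$, and
comparing signs gives~\eqref{eq:congruence}.
\end{proof}

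\begin{remark}
Neither power of $2$ in~\eqref{eq:two-adic} can be raised for general
$3$-designs. The cube $\{\pm1\}^3$ has $g=3$, $\tau=3$, and $d=8$.
The $32$ vectors of $\{\pm\frac12\}^6$ with an even number of minus signs have
$g=6$, $\tau=3/2$, and $d=4$. In both cases $d_0=1$, and
\eqref{eq:congruence} fails for $\Delta=1$.
\end{remark}

\section{The Euclidean representation of a Smith graph}\label{sec:smith}

Let $\Gamma$ be a Smith graph with adjacency matrix~$A$. Put $n=r-s$ and
$\kappa=(k-r)/v$. The matrix
\begin{equation}\label{eq:gram}
rI-A+\kappa J
\end{equation}
is $n$ times the orthogonal projection onto the $s$-eigenspace. It is therefore
the Gram matrix of a set $X\subset\R^g$, which we identify with the vertex set,
and the first two identities in~\eqref{eq:moments} hold. The common squared
norm is
\[
\tau=r+\kappa=ng/v.
\]
Equality in~\eqref{eq:krein} is equivalent to
$\sum_{x,y}\ip{x}{y}^3=0$ \cite{CGS1978,DGS1977}. This double sum is the
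squared norm of $\sum_xx\otimes x\otimes x$, so the third identity
in~\eqref{eq:moments} holds too.

\begin{lemma}\label{lem:integer}
The number $n\tau$ is an integer. Consequently $X$
satisfies~\eqref{eq:integral}.
\end{lemma}
\begin{proof}
All entries of~\eqref{eq:gram} lie in $\tau+\Z$. The last identity
in~\eqref{eq:weighted} uses only~\eqref{eq:moments}, and it shows that
$n\tau\ip{\alpha}{\beta}\in\Z$ whenever $\alpha,\beta$ are differences of
vertices. For distinct vertices $x,y,z$,
\[
\ip{x-y}{x-z}=r+A_{xy}+A_{xz}-A_{yz}.
\]
By primitivity, $\Gamma$ and its complement both contain an induced path on
three vertices. These triples give the values $r+2$ and $r+1$. Hence
$n\tau\in\Z$, that is, $m\mid n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:integer} shows that $d$ is an integer, and
Theorem~\ref{thm:determinant} applies in both cases.
Since $\Delta\mid d_0$ and $d_0\in\mathcal P$, we have
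$\Delta\equiv1\pmod4$. Thus $g\equiv\sigma+\omega\pmod4$.
For even $mc$ this is~(ii). For odd $mc$ it reads
\[
g(1-mc)\equiv m-1\pmod4.
\]
If $g$ is even, the left side is $0$ modulo $4$, so $m\equiv1\pmod4$.
If $g$ is odd, the left side is congruent to $1-mc$. Then
$m(c+1)\equiv2\pmod4$, so $c\equiv1\pmod4$.
\end{proof}

\begin{remark}
The hypothesis on the prime factors of $d$ is necessary.
The McLaughlin graph has $g=22$, $\tau=12/5$, and $d=6$, so
$g\not\equiv m-1\pmod4$. For this graph Theorem~\ref{thm:determinant} gives
$\Delta=3$.
\end{remark}

For the applications we rewrite the parametrization of \cite{CGS1978} in terms
of the positive integer $a=n\kappa=n\tau-nr$. Put
\begin{gather*}
R=r(r+1),\qquad b=a+R,\qquad P=(r+2)a+(r-1)b,\\
\xi=\frac{r^2(r^2-1)}a,\qquad \eta=\frac{r(r+1)^2(r+2)}b.
\end{gather*}

\begin{lemma}\label{lem:parameters}
The numbers $\xi$ and $\eta$ are integers, and
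\begin{gather}
n=a+b,\qquad v=\frac{n^2P}{ab},\qquad k=r+\frac{nP}b,\qquad
g=(2r+1)^2+\xi-\eta,\label{eq:parameters}\\
d=\gcd(a,R),\qquad m=n/d,\qquad c=rm+a/d.\label{eq:cmd}
\end{gather}
\end{lemma}
\begin{proof}
Fix a vertex $o$ and put $F(x)=\ip{o}{x}$. The function
$(F-\kappa)(F-\kappa+1)$ equals $R$ at $o$ and vanishes elsewhere on~$X$.
Summing it with weights $F$ and $1$ gives
\[
R\tau=(1-2\kappa)n\tau,\qquad R=n\tau-v\kappa(1-\kappa).
\]
The first equation is $n=2a+R=a+b$. Since $n\tau=nr+a=P+R$, the second is
$vab=n^2P$. The formula for $k$ follows from $k=r+\kappa v$, and
$g=v\tau/n=P(P+R)/(ab)$ has the stated partial fraction expansion.
Equation~\eqref{eq:cmd} follows from $\tau=r+a/n$ and $n=2a+R$.

Modulo $b$ we have $n\equiv-R$ and $P\equiv-(r+2)R$, so the integrality of
$k$ gives $r\eta\in\Z$. From $n^2=4ab+R^2$ we get $v=4P+(r+1)\xi+r\eta$, so
$(r+1)\xi\in\Z$. The formula for $g$ gives $\xi-\eta\in\Z$. Therefore
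$\xi=(r+1)\xi-r\eta-r(\xi-\eta)$ is an integer, and so is~$\eta$.
\end{proof}

\section{Infinite families and antipodal covers}\label{sec:families}

\begin{proposition}\label{prop:classes}
Let $\Gamma$ be a Smith graph, and put $a=\frac12(r-s-r(r+1))$. In each of the
following cases, $\gcd(a,r(r+1))$ has a prime factor congruent to $3$
modulo~$4$:
\begin{enumerate}
\item[(1)] $r\equiv1\pmod8$ and $a\equiv4\pmod8$;
\item[(2)] $r\equiv3\pmod{16}$ and $a\equiv0\pmod8$;
\item[(3)] $r\equiv4\pmod8$ and $a\equiv4\pmod{16}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $d=\gcd(a,R)$ has no such factor, so that $d_0\equiv1\pmod4$.
In each case Lemma~\ref{lem:parameters} leads to a contradiction with
Theorem~\ref{thm:main}(i).

In case (1), $R\equiv n\equiv2\pmod8$ and $d=2d_0$. Hence $m\equiv1$,
$a/d\equiv2$, and $c\equiv3\pmod4$. The integer $\xi$ is even because
$8\mid r^2-1$, and $\eta$ is even because $b\equiv2\pmod4$.
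So $g$ is odd, although $c\equiv3\pmod4$.

In case (2), $R\equiv n\equiv12\pmod{16}$ and $d=4d_0$. Hence
$m\equiv3\pmod4$, the quotient $a/d$ is even, and $c$ is odd.
Since $r^2-1\equiv8\pmod{16}$, the integer $\xi$ is odd.
Since $b\equiv4\pmod8$, the integer $\eta$ is even.
So $g$ is even, although $m\equiv3\pmod4$.

In case (3), $R\equiv4\pmod8$, so $8\mid b$ and $d=4d_0$. The numerator of
$\eta$ is $8$ modulo~$16$. As $\eta$ is an integer, it is odd and
$b\equiv8\pmod{16}$. Thus $n\equiv12\pmod{16}$ and $m\equiv3\pmod4$.
Here $r$ is even and $a/d$ is odd, so $c$ is odd. Finally $\xi$ is even.
So $g$ is even, although $m\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
A graph with parameters~\eqref{eq:family-one} is primitive, with restricted
eigenvalues $r$ and $s=-(r+2)^2$. Both sides of~\eqref{eq:krein} equal
$r(r+1)^2(r+2)(r+3)$, so it is a Smith graph with $a=2(r+1)$. For odd $r$ we
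have $d=r+1$. If $r+1\in2\mathcal P$, this contradicts case (1) of
Proposition~\ref{prop:classes}. If $r+1\in4\mathcal P$, it contradicts
case~(2).

A graph with parameters~\eqref{eq:family-two} is primitive, with restricted
eigenvalues $r$ and $s=-r(3r+2)$. Both sides of~\eqref{eq:krein} equal
$\frac12r(r+1)^2(3r-1)(3r+2)$, so it is a Smith graph with $a=d=R$.
The hypothesis gives $r\equiv4\pmod8$ and $R\in4\mathcal P$, which contradicts
case~(3). For the last assertion, $-1$ is a square modulo the odd number
$4u^2+1$, so $4u^2+1\in\mathcal P$.
\end{proof}

The first family also arises from distance-regular graphs. The antipodal tight
graphs $\mathrm{AT4}(p,q,t)$ of Juri\v si\'c and Koolen \cite{JK2002,XLK2022}
have diameter four and antipodal classes of size~$t$. Their valency and first
intersection numbers are
\[
k=q(pq+p+q),\qquad a_1=p(q+1),\qquad c_2=q(p+q)/t.
\]

\begin{corollary}\label{cor:at4}
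If $p+1\in2\mathcal P\cup4\mathcal P$, there is no $\mathrm{AT4}(p,p+2,t)$
for any $t$. In particular, no distance-regular graph has intersection array
\[
\{115,96,30,1;\ 1,10,96,115\}.
\]
\end{corollary}
\begin{proof}
The antipodal quotient of such a cover is strongly regular, with valency $k$,
$\lambda=a_1$, and $\mu=tc_2$ \cite[Proposition~4.2.2]{BCN1989}.
For $q=p+2$ these are the parameters~\eqref{eq:family-one} with $r=p$.
The displayed array is the case $p=3$, $t=4$.
\end{proof}

\section{Smith graphs with at most 1300 vertices}\label{sec:small}

\begin{table}[ht]
\centering
\caption{The Smith parameter sets with $v\le1300$. Eight are realized and
seven are excluded. The abbreviation GQ stands for the collinearity graph of a
generalized quadrangle. For the examples, see \cite{BVM2022}.}
\label{tab:small}
\small
\begin{tabular}{@{}rrlrcrl@{}}
\toprule
$r$&$a$&$(v,k,\lambda,\mu)$&$g$&$c/m$&$d$&Status\\
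\midrule
1&1&$(16,5,0,2)$&5&$5/4$&1&folded $5$-cube\\
1&2&$(27,10,1,5)$&6&$4/3$&2&$\mathrm{GQ}(2,4)$\\
1&4&$(50,21,4,12)$&7&$7/5$&2&none: absolute bound\\
1&10&$(121,56,15,35)$&8&$16/11$&2&none: absolute bound\\
\midrule
2&2&$(100,22,0,6)$&22&$11/5$&2&Higman--Sims graph\\
2&3&$(112,30,2,10)$&21&$9/4$&3&$\mathrm{GQ}(3,9)$\\
2&6&$(162,56,10,24)$&21&$7/3$&6&$U_4(3)$ graph\\
2&12&$(275,112,30,56)$&22&$12/5$&6&McLaughlin graph\\
\midrule
3&3&$(324,57,0,12)$&57&$19/6$&3&none: \cite{GM2005}\\
3&4&$(325,68,3,17)$&52&$16/5$&4&$\mathrm{GQ}(4,16)$\\
3&8&$(392,115,18,40)$&46&$23/7$&4&none: Theorem~\ref{thm:main}\\
3&12&$(486,165,36,66)$&45&$10/3$&12&none: \cite{Makhnev2002}\\
3&18&$(640,243,66,108)$&45&$27/8$&6&not decided here\\
3&36&$(1127,486,165,243)$&46&$24/7$&12&none: \cite{Makhnev2002}\\
\midrule
4&4&$(784,116,0,20)$&116&$29/7$&4&none: Theorem~\ref{thm:main}\\
4&5&$(756,130,4,26)$&105&$25/6$&5&$\mathrm{GQ}(5,25)$\\
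4&10&$(800,204,28,60)$&85&$17/4$&10&not decided here\\
4&20&$(1080,364,88,140)$&78&$13/3$&20&none: Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Put $y=n/R>1$. Then $4ab=R^2(y^2-1)$ and $P=(r-1)n+3a$, so
\[
v=(r-1)R\,\frac{4y^3}{y^2-1}+\frac{6Ry^2}{y+1}
\ge6\sqrt3\,(r-1)R+3R.
\]
Here we used that $4y^3/(y^2-1)$ is least at $y=\sqrt3$.
The right side exceeds $1300$ for $r\ge5$. For $r\le4$, the integrality of
$\xi$ and $\eta$ leaves the following values of~$a$:
\[
\begin{array}{c|l|l}
r&\text{conditions}&a\\ \hline
1&a+2\mid12&1,2,4,10\\
2&a\mid12,\quad a+6\mid72&2,3,6,12\\
3&a\mid72,\quad a+12\mid240&3,4,8,12,18,36\\
4&a\mid240,\quad a+20\mid600&4,5,10,20,30,40,80.
\end{array}
\]
For $r=4$, the values $a=30,40,80$ give $v=1408,1750,3159$.
The remaining pairs are the rows of Table~\ref{tab:small}, computed from
Lemma~\ref{lem:parameters} together with $\mu=k+rs$ and $\lambda=\mu+r+s$.

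The rows with $v=50$ and $v=121$ violate $v\le g(g+3)/2$. They also violate
parts (i) and (ii) of Theorem~\ref{thm:main}, respectively. The rows with
$v=324$, $486$, and $1127$ are excluded in \cite{GM2005,Makhnev2002}. In the
three rows attributed to Theorem~\ref{thm:main}, we have $d\in\{4,20\}$, $c$
odd, $g$ even, and $m\equiv3\pmod4$, so part~(i) excludes them.
\end{proof}

\section{Conclusion}

Equality in the Krein bound has an arithmetic consequence beyond the
integrality of parameters and multiplicities. The vanishing cubic moment
restricts the norms on one coset of a discriminant group, and that coset
determines the whole Gauss sum. Under~\eqref{eq:two-adic}, the only remaining
freedom is the squarefree divisor $\Delta$ of $d_0$. When $d_0\in\mathcal P$,
this freedom has no effect modulo~$4$, and the parameters alone can give a
contradiction.

The two undecided rows of Table~\ref{tab:small} show where the method stops.
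The parameters $(800,204,28,60)$ satisfy the congruence. For
$(640,243,66,108)$, Theorem~\ref{thm:determinant} forces $\Delta=3$. That case
would therefore be excluded by any proof that $3$ divides $\det\Lambda$ to an
even power.

\begin{thebibliography}{99}

\bibitem{Akiyama2026}
K.~Akiyama, \emph{Nonexistence of a strongly regular graph with parameters
$(266,45,0,9)$: a certificate-free Lean proof}, arXiv:2609.08319 (2026).

\bibitem{BMV2004}
E.~Bannai, A.~Munemasa, and B.~Venkov, \emph{The nonexistence of certain tight
spherical designs}, Algebra i Analiz \textbf{16} (2004), no.~4, 1--23.

\bibitem{BEW1998}
B.~C. Berndt, R.~J. Evans, and K.~S. Williams, \emph{Gauss and Jacobi sums},
Wiley, New York, 1998.

\bibitem{BrouwerTables}
A.~E. Brouwer, \emph{Parameters of strongly regular graphs},
\url{https://aeb.win.tue.nl/graphs/srg/srgtab.html}.

\bibitem{BCN1989}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier, \emph{Distance-regular graphs},
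Springer, Berlin, 1989.

\bibitem{BVM2022}
A.~E. Brouwer and H.~Van Maldeghem, \emph{Strongly regular graphs},
Cambridge University Press, Cambridge, 2022.

\bibitem{CGS1978}
P.~J. Cameron, J.-M. Goethals, and J.~J. Seidel, \emph{Strongly regular graphs
having strongly regular subconstituents}, J. Algebra \textbf{55} (1978),
257--280.

\bibitem{DGS1977}
P.~Delsarte, J.-M. Goethals, and J.~J. Seidel, \emph{Spherical codes and
designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GM2005}
A.~L. Gavrilyuk and A.~A. Makhnev, \emph{On Krein graphs without triangles},
Dokl. Math. \textbf{72} (2005), 591--594.

\bibitem{JK2002}
A.~Juri\v si\'c and J.~Koolen, \emph{Krein parameters and antipodal tight
graphs with diameter $3$ and $4$}, Discrete Math. \textbf{244} (2002),
181--202.

\bibitem{LiaoYu2026}
Z.-Q. Liao and W.-H. Yu, \emph{Nonexistence of strongly regular graphs via
multipoint spherical semidefinite bounds}, arXiv:2609.37901 (2026).

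\bibitem{Makhnev2002}
A.~A. Makhnev, \emph{On the nonexistence of strongly regular graphs with
parameters $(486,165,36,66)$}, Ukrain. Mat. Zh. \textbf{54} (2002), no.~7,
941--949.

\bibitem{MH1973}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer,
New York, 1973.

\bibitem{NV2012}
G.~Nebe and B.~Venkov, \emph{On tight spherical designs}, Algebra i Analiz
\textbf{24} (2012), no.~3, 163--171.

\bibitem{Smith1975}
M.~S. Smith, \emph{On rank $3$ permutation groups}, J. Algebra \textbf{33}
(1975), 22--42.

\bibitem{XLK2022}
Z.-J. Xia, J.-H. Lee, and J.~H. Koolen, \emph{A new feasibility condition for
the AT4 family}, arXiv:2204.07842 (2022).

\bibitem{Xu2026}
Z.~Xu, \emph{Arithmetic nonexistence conditions for tight spherical
$5$-designs}, arXiv:2609.36725 (2026).

\end{thebibliography}
\end{document}
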